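\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Ep}{\mathcal{E}_p^+}
\newcommand{\Em}{\mathcal{E}_p^-}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the $p$-energy bounds for\\ vector chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ep(G)$ and $\Em(G)$ be the positive and negative $p$-energies of a graph $G$ with $n$ vertices and at least one edge, and let $p\ge2$. Elphick, Jayarajan and Kannan recently showed that
\[
1+\max\left\{\frac{\Ep(G)}{\Em(G)},\frac{\Em(G)}{\Ep(G)}\right\}^{\frac1{p-1}}
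\]
is at most the strict vector chromatic number of $G$, and that it is at most the vector chromatic number if $p$ is an integer or $p\ge n-1$. We give a short, self-contained proof of both theorems. They follow from a single lemma, proved by one symmetrisation and one application of Jensen's inequality. The same argument allows $n$ to be replaced by the length of a longest cycle of $G$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a simple graph with $n$ vertices, at least one edge, and adjacency matrix $A$. A \emph{weighting} of $G$ is a nonzero real symmetric $n\times n$ matrix $W$ with $W_{uv}=0$ unless $uv$ is an edge. If $W$ has eigenvalues $\mu_1,\dots,\mu_n$, its positive and negative $p$-energies are
\[
\Ep(W)=\sum_{\mu_i>0}\mu_i^p\qquad\text{and}\qquad \Em(W)=\sum_{\mu_i<0}|\mu_i|^p .
\]
Both are positive, since $W\ne0$ and $\tr W=0$. The energies of $G$ are those of $A$. For $p>1$ we write
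\[
B_p(W)=1+\max\left\{\frac{\Ep(W)}{\Em(W)},\frac{\Em(W)}{\Ep(W)}\right\}^{\frac1{p-1}} .
\]

We use the colouring parameters of Karger, Motwani and Sudan \cite{KMS} in their Gram matrix form. A \emph{correlation matrix} is a real symmetric positive semidefinite matrix with unit diagonal.

\begin{definition}
For real $k\ge2$, a \emph{vector $k$-colouring} of $G$ is an $n\times n$ correlation matrix $Q$ with $Q_{uv}\le-1/(k-1)$ on all edges $uv$. It is \emph{strict} if equality holds on all edges. The \emph{vector chromatic number} $\chi_v(G)$ and the \emph{strict vector chromatic number} $\chi_{sv}(G)$ are the infima of the $k$ for which the respective colourings exist.
\end{definition}

Thus $\chi_v(G)\le\chi_{sv}(G)\le\chi(G)$, and $\chi_{sv}(G)$ is the Lov\'asz number $\vartheta(\overline G)$ \cite{KMS}.

Ando and Lin \cite{AL} proved $\chi(G)\ge B_2(A)$, and Coutinho, Spier and Zhang \cite{CSZ} strengthened this to $\chi_v(G)\ge B_2(A)$. The limit of $B_p(A)$ as $p\to\infty$ is Hoffman's bound, which holds for $\chi_v$ by work of Galtman \cite{Gal} and Bilu \cite{Bilu}. Elphick, Tang and Zhang \cite{ETZ} showed that $B_p(A)$ is a lower bound for the projective rank, and conjectured that $\chi_v(G)\ge B_p(A)$ for all $p\ge2$. Elphick, Jayarajan and Kannan \cite[Theorems~2.2 and~3.1]{EJK} then proved
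\begin{align*}
\chi_{sv}(G)&\ge B_p(A)&&\text{for all real }p\ge2,\\
\chi_v(G)&\ge B_p(A)&&\text{for }n\ge3\text{ and }p\in\{2,3,\dots\}\cup[n-1,\infty).
\end{align*}
They also announced counterexamples to the conjecture for each non-integer $p>2$.

The two theorems have separate proofs in \cite{EJK}. The first balances the positive and negative parts of the spectrum in an auxiliary vector, and bounds a mixed moment from above and from below in four claims. The second develops a matrix version of this argument for an extremal weighting, in seven lemmas that rely on two quoted results about divided differences.

Here we show that the balancing, the two-sided moment estimates and the quoted results can all be dispensed with. We attach to each weighting two signed distributions on the edges. If a correlation matrix has the same mean $-\beta<0$ under both, then $B_p\le1+1/\beta$ (Lemma~\ref{lem:main}). A strict colouring is constant on the edges, so it satisfies this hypothesis trivially. For an extremal weighting the two distributions coincide, so the two means agree for any colouring, and only a sign remains to be checked.

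Several ingredients are borrowed. The doubly stochastic matrix in Lemma~\ref{lem:main} appears in Wocjan, Elphick and Anekstein \cite{WEA}, and it was brought to this problem in \cite{EJK}. The passage to an extremal weighting, its first-order condition, and the use of entrywise nonnegative matrix powers are ideas of \cite{EJK}. Our symmetrisation is the usual identity for the Dirichlet form of a reversible Markov chain. It is used in \cite[Lemma~3.9]{EJK} to show that a certain sum is nonnegative. We apply it to a different pair of functions and keep part of the sum, and this gives the whole bound at once.

Section~\ref{sec:sv} contains the main lemma and the bound for $\chi_{sv}$. Section~\ref{sec:vc} deduces the bound for $\chi_v$. The remarks in these sections are not needed for either proof.

\section{Strict vector chromatic number}\label{sec:sv}

We write $X\circ Y$ for the entrywise product and $\ip XY=\sum_{u,v}X_{uv}Y_{uv}$. Put $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$. Functions are applied to symmetric matrices through the spectral decomposition. In particular, for $r>0$, the matrices $W_+^r$ and $W_-^r$ are obtained from $W$ by applying $(t^+)^r$ and $(t^-)^r$.

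For a weighting $W$ and a fixed $p>1$, define
\[
S^+=\frac{W\circ W_+^{p-1}}{\Ep(W)},\qquad S^-=-\frac{W\circ W_-^{p-1}}{\Em(W)} .
\]
Both matrices vanish off the edges of $G$. The entries of each sum to $1$, because $\tr(WW_+^{p-1})=\Ep(W)$ and $\tr(WW_-^{p-1})=-\Em(W)$. Individual entries may be negative.

\begin{lem}\label{lem:main}
Let $p\ge2$, let $W$ be a weighting of $G$, and let $Q$ be a correlation matrix. If $\ip Q{S^+}=\ip Q{S^-}=-\beta$ with $\beta>0$, then $B_p(W)\le1+1/\beta$.
\end{lem}

\begin{proof}
Replacing $W$ by $-W$ interchanges $\Ep$ with $\Em$ and $S^+$ with $S^-$. So it suffices to show that $\Em\ge\beta^{p-1}\Ep$.

Let $z_1,\dots,z_n$ be an orthonormal eigenbasis of $W$, with eigenvalues $\mu_1,\dots,\mu_n$, and set
\[
P_{ij}=(z_i\circ z_j)^\top Q\,(z_i\circ z_j)=\ip{Q}{z_iz_i^\top\circ z_jz_j^\top}.
\]
The matrix $P$ is symmetric and entrywise nonnegative. Its rows sum to $1$, since $\sum_jz_jz_j^\top=I$ and $Q$ has unit diagonal. By bilinearity, $\sum_{i,j}P_{ij}f(\mu_i)\mu_j=\ip Q{f(W)\circ W}$ for every function $f$. With $y_i=(\mu_i^-)^{p-1}$, the hypothesis therefore reads
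\begin{equation}\label{eq:moments}
\sum_{i,j}P_{ij}(\mu_i^+)^{p-1}\mu_j=-\beta\,\Ep,\qquad \sum_{i,j}P_{ij}\,y_i\,\mu_j=\beta\,\Em .
\end{equation}
Add $-\sum_iy_i\mu_i=\Em$ to the second identity, and then combine the terms $(i,j)$ and $(j,i)$. This gives
\[
(1+\beta)\,\Em=\sum_{i,j}P_{ij}\,y_i(\mu_j-\mu_i)=\sum_{i,j:\ \mu_i>\mu_j}P_{ij}\,(y_j-y_i)(\mu_i-\mu_j).
\]
Every term of the last sum is nonnegative, as $(t^-)^{p-1}$ is nonincreasing. Keep only the terms with $\mu_i>0>\mu_j$, in which $y_i=0$. In terms of the function $g(t)=(t^+)^{p-1}+(t^+)^p$, we obtain
\[
(1+\beta)\,\Em\ \ge\sum_{i,j:\ \mu_i>0>\mu_j}P_{ij}\,y_j(\mu_i-\mu_j)=\sum_{i:\ \mu_i>0}\ \sum_{j=1}^nP_{ij}\,\mu_i^p\,g\!\left(-\frac{\mu_j}{\mu_i}\right).
\]
The weights $P_{ij}\mu_i^p$ on the right have total $\Ep$. By the first identity in \eqref{eq:moments}, the weighted mean of $-\mu_j/\mu_i$ is $\beta$. Since $p\ge2$, the function $g$ is convex on $\mathbb R$, and Jensen's inequality gives
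\[
(1+\beta)\,\Em\ge g(\beta)\,\Ep=(1+\beta)\,\beta^{p-1}\Ep .\qedhere
\]
\end{proof}

The first theorem of \cite{EJK} is now immediate.

\begin{thm}\label{thm:sv}
For every real $p\ge2$ and every weighting $W$ of $G$, we have $\chi_{sv}(G)\ge B_p(W)$. In particular, $\chi_{sv}(G)\ge B_p(A)$.
\end{thm}

\begin{proof}
A strict vector $k$-colouring $Q$ equals $-1/(k-1)$ on the supports of $S^+$ and $S^-$. Hence $\ip Q{S^+}=\ip Q{S^-}=-1/(k-1)$, and Lemma~\ref{lem:main} gives $B_p(W)\le k$.
\end{proof}

\begin{rem}
As in \cite{EJK}, complex Hermitian weights are also allowed. Take $P_{ij}=(z_i\circ\overline{z_j})^*Q\,(z_i\circ\overline{z_j})$, which is again symmetric and nonnegative with row sums $1$. For a strict colouring and $\beta=1/(k-1)$ we have $\sum_jP_{ij}\mu_j=z_i^*(Q\circ W)z_i=-\beta\mu_i$. This implies \eqref{eq:moments}, and the rest of the proof is unchanged.
\end{rem}

\section{Vector chromatic number}\label{sec:vc}

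Call a matrix \emph{nonnegative} if all its entries are nonnegative. The second theorem of \cite{EJK} is the case $W=A$ of the following statement.

\begin{thm}\label{thm:v}
Let $p\ge2$, and suppose that $p$ is an integer or that $p\ge n-1$. Then $\chi_v(G)\ge B_p(W)$ for every nonnegative weighting $W$ of $G$.
\end{thm}

The function $B_p$ is continuous and invariant under scaling, and the nonnegative weightings with entry sum $1$ form a compact set. So $B_p$ attains a maximum over all nonnegative weightings. Our first lemma restates the first-order condition of \cite[Lemma~3.2]{EJK}.

\begin{lem}\label{lem:extremal}
If $W$ maximises $B_p$ among the nonnegative weightings of $G$, then $S^+=S^-$.
\end{lem}

\begin{proof}
Both matrices vanish where $W$ does, so let $W_{uv}>0$ and put $T=e_ue_v^\top+e_ve_u^\top$. For small $|\varepsilon|$, the matrix $W+\varepsilon T$ is a nonnegative weighting. Since $W$ maximises $|\log(\Ep/\Em)|$, the function $\log(\Ep/\Em)$ has a local extremum along this line at $\varepsilon=0$.

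For every continuously differentiable $f$,
\[
\frac{d}{d\varepsilon}\tr f(W+\varepsilon T)\Big|_{\varepsilon=0}=\tr\bigl(f'(W)T\bigr)=2f'(W)_{uv}.
\]
(For polynomials this is cyclicity of the trace. The general case follows by approximating $f$ and $f'$ uniformly on a compact interval.) Taking $f(t)=(t^\pm)^p$, we find
\[
\frac{(W_+^{p-1})_{uv}}{\Ep(W)}+\frac{(W_-^{p-1})_{uv}}{\Em(W)}=0 .
\]
Multiplying by $W_{uv}$ gives $S^+_{uv}=S^-_{uv}$.
\end{proof}

The next lemma is needed only for non-integer $p$. The fact is known: it is derived in \cite[Lemma~3.6]{EJK} from a theorem of Micchelli and Willoughby \cite{MW} (see also \cite{GKR}). We prove it directly, by an induction in the spirit of the one FitzGerald and Horn \cite{FH} used for entrywise powers. For $r>-1$, let $f_r(t)=t^r$ if $t>0$ and $f_r(t)=0$ if $t\le0$.

\begin{lem}\label{lem:power}
Let $M$ be a real symmetric matrix of order $d\ge1$ whose off-diagonal entries are nonnegative. If $r>d-2$, then $f_r(M)$ is nonnegative.
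\end{lem}

\begin{proof}
We use induction on $d$. The diagonal entries of $f_r(M)$ are nonnegative because $f_r\ge0$, and this settles $d=1$. Let $d\ge2$, so that $r>0$. After relabelling, it is enough to treat the off-diagonal entries of the first column. Write
\[
M=\begin{pmatrix}*&b^\top\\ b&N\end{pmatrix},
\]
and let $\binom{a_i}{w_i}$, with $a_i\in\mathbb R$ and $w_i\in\mathbb R^{d-1}$, be an orthonormal eigenbasis of $M$ with eigenvalues $\mu_i$. Then $(\mu_iI-N)w_i=a_ib$.

By the fundamental theorem of calculus, $f_r(\mu_i)-f_r(t)=h_i(t)(\mu_i-t)$, where
\[
h_i(t)=r\int_0^1f_{r-1}\bigl(\theta t+(1-\theta)\mu_i\bigr)\,d\theta .
\]
The integral is finite since $r-1>-1$. The induction hypothesis, applied to $\theta N+(1-\theta)\mu_iI$ with exponent $r-1$, shows that $h_i(N)$ is nonnegative. Moreover,
\[
f_r(\mu_i)w_i-f_r(N)w_i=h_i(N)(\mu_iI-N)w_i=a_i\,h_i(N)\,b .
\]
Multiply by $a_i$ and sum over $i$. Orthonormality gives $\sum_ia_iw_i=0$, so
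\begin{equation}\label{eq:column}
\sum_if_r(\mu_i)\,a_iw_i=\sum_ia_i^2\,h_i(N)\,b .
\end{equation}
The left side is the first column of $f_r(M)$ below the diagonal, and the right side is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:v}]
We may assume that $W$ maximises $B_p$ among nonnegative weightings. We may also assume that $\Ep(W)\ne\Em(W)$, since otherwise $B_p(W)=2\le\chi_v(G)$. By Lemma~\ref{lem:extremal}, $S^+$ and $S^-$ are the same matrix $S$.

We claim that $S$ is nonnegative. If $p$ is an integer, then $W^{p-1}=W_+^{p-1}-(-1)^pW_-^{p-1}$, and so
\[
W\circ W^{p-1}=\bigl(\Ep(W)+(-1)^p\,\Em(W)\bigr)\,S .
\]
The left side is nonnegative and the scalar on the right is nonzero. Hence $S$ or $-S$ is nonnegative, and it must be $S$, whose entries sum to $1$. If $p$ is not an integer, then $p-1>n-2$. In this case $W_+^{p-1}$ is nonnegative by Lemma~\ref{lem:power}, and therefore so is $S=S^+$.

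Thus $S$ is a probability distribution on ordered pairs of adjacent vertices. For any vector $k$-colouring $Q$, it follows that $\beta=-\ip QS\ge1/(k-1)$. Lemma~\ref{lem:main} now gives $B_p(W)\le1+1/\beta\le k$.
\end{proof}

\begin{rem}\label{rem:cycle}
Let $c$ be the length of a longest cycle of $G$, with $c=2$ for a forest. In Theorem~\ref{thm:v}, the condition $p\ge n-1$ can be weakened to $p\ge c-1$.

To see this, let $M$ be as in Lemma~\ref{lem:power}, and consider the graph formed by its positive off-diagonal entries. We claim that $f_r(M)_{uv}\ge0$ whenever every $u$--$v$ path in this graph has at most $\ell$ edges, where $\ell\ge0$ is an integer and $r>\ell-1$. This is clear if $u=v$ or if there is no $u$--$v$ path. Otherwise $\ell\ge1$, and we use \eqref{eq:column} with $u$ as the first index. If $b_x>0$, then every $x$--$v$ path avoiding $u$ has at most $\ell-1$ edges, so $h_i(N)_{vx}\ge0$ by induction on $\ell$. This proves the claim.

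When $uv$ is an edge of $G$ we may take $\ell=c-1$. Hence $S^+$ is nonnegative for $p>c-1$, which is all that the proof requires for non-integer $p$.
\end{rem}

\section{Conclusion}

Both $p$-energy bounds of \cite{EJK} are instances of Lemma~\ref{lem:main}. Its hypothesis comes from the colouring in the case of $\chi_{sv}$, and from the extremal weighting in the case of $\chi_v$. Each assumption on the exponent has one role. The condition $p\ge2$ makes $(t^+)^{p-1}+(t^+)^p$ convex, and the further condition for $\chi_v$ makes the common distribution $S$ nonnegative. By Remark~\ref{rem:cycle}, a counterexample to the conjecture of \cite{ETZ} at a non-integer exponent $p$ must contain a cycle of length greater than $p+1$.

\end{document}
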